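\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The square root law for arbitrary varieties over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V(R)\subset R^d$ be the solution set, over a finite ring $R$, of a system of integer polynomial equations in noncommuting variables. Assume only that $V(\F_p)\ne\F_p^d$ for every prime $p$. Suppose that along a sequence of rings $|V(R)|\to\infty$ and
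\[
\Big|\sum_{x\in V(R)}\chi(x)\Big|\le |V(R)|^{1/2+o(1)}
\]
uniformly in the non-trivial additive characters $\chi$. We prove that all but finitely many of the rings are fields or rings of $2\times2$ matrices over fields. The second family cannot be omitted: we construct a system with exact square root cancellation over $\Mat_2(\F_p)$ for infinitely many $p$.

We also measure the failure of the law. Over a commutative ring that is not a field, some non-trivial sum has size $\gg|V(R)|^{3/4}$. Over a non-simple ring whose order has no small prime factor, the exponent is $2/3$. Both exponents are optimal.
\end{abstract}

\maketitle

\section{Introduction}

A sum of $N$ complex numbers of modulus one, with no reason to point in a common direction, is expected to have size about $\sqrt N$. Over finite fields this square root law is often a theorem. Gauss sums give it for the paraboloid, and Weil's estimate for Kloosterman sums \cite{Weil} gives it for the hyperbola and the sphere. These bounds drive the Fourier analytic approach to geometric combinatorics over finite fields \cite{IR}. One would like to know over which other rings, and for which equations, they are available.

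For a finite ring $R$ and $S\subset R^d$, put
\[
\Lambda(S)=\max_{\chi\neq1}\Big|\sum_{x\in S}\chi(x)\Big|,
\]
where $\chi$ runs over the additive characters of $R^d$. Rings have an identity $1\ne0$ and need not be commutative. As in \cite{IMP}, a sequence of sets $S_i\subset R_i^d$ is \emph{Salem} if $\Lambda(S_i)\le C_\epsilon|S_i|^{1/2+\epsilon}$ for each $\epsilon>0$, and \emph{purely Salem} if this holds with $\epsilon=0$.

Iosevich, Murphy and Pakianathan \cite{IMP} proved that if the hyperbola $xy=1$ is purely Salem along a sequence of rings of growing odd order, then the rings are eventually fields. Kingsbury-Neuschotz \cite{KN1} obtained the same conclusion for the paraboloid. For the graph of a general polynomial he showed that the rings are eventually matrix rings $\Mat_n(\F_q)$ with $n\le4$, and with $n\le2$ if $d\ge4$. He expected that the matrix rings could be removed in much greater generality. These arguments use the shape of the equation, which gives an exact count of its solutions over every ring.

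We answer the question for all systems of equations. Nothing is assumed about dimension, smoothness or irreducibility.

\begin{definition}
A \emph{system} $V$ over $R$ is a finite set of polynomials in $d$ noncommuting variables, with coefficients in the center $Z(R)$. Its common zero set over a $Z(R)$-algebra $A$ is written $V(A)$. The system is \emph{proper} if $V(k)\ne k^d$ for every residue field $k$ of $Z(R)$. An integer system is \emph{proper} if $V(\F_p)\ne\F_p^d$ for every prime $p$; it is then proper over every finite ring.
\end{definition}

\begin{theorem}\label{main}
Let $V$ be a proper integer system, and let $R_i$ be finite rings with $|V(R_i)|\to\infty$. If the sequence $V(R_i)$ is Salem, then for all large $i$ the ring $R_i$ is a field or the ring of $2\times2$ matrices over a field.
\end{theorem}

Both hypotheses are needed. Sets of bounded size are always Salem. If $V(\F_p)=\F_p^d$, then every non-trivial sum vanishes over $\F_p\times\dots\times\F_p$; a less degenerate case is Example \ref{improper}.

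For the familiar equations the matrix rings can be discarded. In particular, the expectation of \cite{KN1} is correct for all polynomial graphs.

\begin{corollary}\label{fields}
In Theorem \ref{main} the rings are eventually fields if $V$ is the graph of a polynomial map $R^k\to R^{d-k}$ with $0<k<d$, or the hyperbola, or a single equation in $d\ge3$ variables with $|V(\F_q)|\gg q^{d-1}$, such as the unit sphere.
\end{corollary}

In general, however, the square root law does not characterize fields. The list in Theorem \ref{main} is exact.

\begin{theorem}\label{exception}
There is a proper integer system $V$ in $60$ variables such that, for infinitely many primes $p$, the set $S=V(\Mat_2(\F_p))$ satisfies
\[
|S|=p^{150}+O(p^{75}),\qquad \Lambda(S)=O(p^{75}).
\]
\end{theorem}

Theorem \ref{main} follows from the first of the following estimates, all of which are uniform in the ring and in the coefficients.

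\begin{theorem}\label{quant}
Given $d$ and $D$, there are positive constants $c,\delta,p_0$ with the following properties. Let $V$ be a proper system over a finite ring $R$, in $d$ variables and of degree at most $D$. Put $N=|V(R)|$ and $\Lambda=\Lambda(V(R))$.
\begin{itemize}
\item If $R$ is not of the form $\F_q$ or $\Mat_2(\F_q)$, then $\Lambda\ge cN^{1/2+\delta}$.
\item If $R$ is not simple and every prime factor of $|R|$ is at least $p_0$, then $\Lambda\ge cN^{2/3}$.
\item If $R$ is commutative and is not a field, then $\Lambda\ge cN^{3/4}$.
\end{itemize}
Neither $2/3$ nor $3/4$ can be replaced by a larger absolute constant.
\end{theorem}

We do not know whether the condition on small primes in the second item can be removed. The restriction to central coefficients cannot be dropped, since with matrix coefficients every subvariety of $\F_q^{dn^2}$ is a solution set over $\Mat_n(\F_q)$.

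\subsection{A graph theoretic consequence}

Character sums over $V(R)$ are the eigenvalues of the Cayley graph of $R^d$ generated by $V(R)$. Thus, unless $R$ is $\F_q$ or $\Mat_2(\F_q)$, such a graph can be a non-bipartite Ramanujan graph only if its degree is bounded in terms of $d$ and $D$. The failure of the Ramanujan property for spheres over $\Z/p^r\Z$ goes back to \cite{MMST}. One operator without translation invariance, averaging over hyperplanes, was treated over all finite rings in \cite{KN2}. For commutative rings we need no invariance at all.

\begin{theorem}\label{graphs}
Let $R$ be a finite commutative ring that is not a field. Consider a directed graph on $R^d$, of average out-degree $N$, in which each out-neighborhood is the zero set of a proper system of degree at most $D$. Then the norm of the adjacency operator on functions of mean zero is at least $c(d,D)N^{3/4}$.
\end{theorem}

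\section{Proof of Theorems \ref{main} and \ref{quant}}

\subsection{Basic setup}

Fix $R$ and $V$ as in Theorem \ref{quant}, and write $S=V(R)$. We may assume that $N\ge1$ and $D\ge2$. The loss in the square root law is measured by
\[
L=2^D\Lambda^2/N,\qquad\text{so that}\qquad \Lambda\le\sqrt{LN}.
\]
An inequality $N\le CL^\kappa$ gives $\Lambda\gg N^{1/2+1/(2\kappa)}$. The exponents $3/4$ and $2/3$ therefore correspond to $\kappa=2$ and $\kappa=3$.

We use some standard facts about finite rings. A simple ring is a matrix ring over a field, and the quotient of any ring by its Jacobson radical is a product of simple rings. Units lift along surjective homomorphisms. A ring that is not a direct product has a local center. Finally, an algebra over a finite field with radical $J$ can be written $B\oplus J$ with $B$ a semisimple subalgebra (Wedderburn's principal theorem).

Since the coefficients are central, $S$ is invariant under simultaneous conjugation by units of $R$.

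\subsection{A counting criterion}

Testing against ideals and against characters of quotient rings is an idea from \cite{IMP}. We use it in mean square, and for all additive subgroups.

Let $H\le R^d$ have index $m$, and for each coset $t$ let $w(t)=|S\cap t|$. Parseval's identity on $R^d/H$ gives
\begin{equation}\label{variance}
\sum_t\Big(w(t)-\frac Nm\Big)^2=\sum_tw(t)^2-\frac{N^2}m\le\Lambda^2.
\end{equation}
In particular $|w(t)-N/m|\le\Lambda$ for every $t$.

\begin{lemma}\label{density}
If a polynomial of degree at most $D$ does not vanish identically on $A^d$, where $A$ is a finite ring, then it is non-zero on at least $2^{-D}|A|^d$ points.
\end{lemma}

\begin{proof}
This is the usual Reed--Muller bound. Allow constants from $A$ between the letters of each monomial, and induct on $D$. Constant functions are clear. Otherwise some difference $f(x+h)-f(x)$ is a non-zero function of degree at most $D-1$, and its support is at most twice as large as that of $f$.
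\end{proof}

\begin{lemma}\label{collision}
Let $A$ be a non-zero quotient ring of $R$, and let $w$ denote the fiber sizes of $S\to A^d$. Then $\sum w^2\le LN$. Consequently $L\ge1$, the image of $S$ has at least $N/L$ elements, and at least half of $S$ lies in fibers of size at most $2L$.
\end{lemma}

\begin{proof}
The center of a simple quotient of $A$ contains a residue field of $Z(R)$, so $V(A)\ne A^d$. By Lemma \ref{density}, $w$ is supported on at most $(1-2^{-D})m$ points, where $m=|A|^d$. Cauchy--Schwarz gives $N^2/m\le(1-2^{-D})\sum w^2$, and \eqref{variance} gives $\sum w^2\le2^D\Lambda^2=LN$. The consequences follow from $\sum w^2\ge N$, Cauchy--Schwarz and Markov's inequality.
\end{proof}

Our task is thus to find large fibers. They will come from conjugation and from tangent spaces. In proving the first two items of Theorem \ref{quant}, we are done unless
\begin{equation}\label{large}
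N\ge2^{144d^2}L^3.
\end{equation}
Note that \eqref{large} implies $\Lambda/N\le1/(8L)$.

\subsection{Finite simple rings}

\begin{proposition}\label{quotient}
Suppose that $\Mat_n(\F_q)$ is a quotient of $R$. Then
\begin{equation}\label{column}
N\le Lq^{d(2n-1)}.
\end{equation}
If \eqref{large} holds, then $n\le6d$ and $q\ge2^{12}L^{1/(6d^2)}$.
\end{proposition}

\begin{proof}
Fix $0\ne e\in\F_q^n$ and consider the surjection $x\mapsto(x_1e,\dots,x_de)$ onto $\F_q^{dn}$. If $x_ie=a_ie$ for all $i$, where $a\in\F_q^d$, then $f(x)e=f(a)e$ for each $f\in V$. Hence each of the at least $2^{-D}q^d$ points $a\notin V(\F_q)$ gives a fiber that misses $S$. By \eqref{variance}, $2^{-D}q^d(N/q^{dn})^2\le\Lambda^2$, which is \eqref{column}.

Now assume \eqref{large}, so that $N^{2/3}\le N/L$ and $N\le q^{3dn}$. Suppose that $n>6d$. For $x\in S$, let $n-r$ be the largest dimension of an eigenspace of $x_1$ over $\overline{\F}_q$. By the Jordan form, the centralizer of $x_1$ in $\Mat_n(\F_q)$ has dimension at most $n(n-r)$. As $|GL_n(\F_q)|\ge q^{n^2}/4$, the conjugacy class of $x_1$ has at least $q^{nr}/4$ elements. Hence $q^{nr}\le4N$, and so $r\le3d<n/2$. The corresponding eigenvalue is therefore Galois invariant and lies in $\F_q$. It follows that at least a proportion $q^{-r}/2$ of the non-zero vectors of $\F_q^n$ are eigenvectors of $x_1$.

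Let $r$ now be the largest value that occurs on $S$. By averaging, some $e\ne0$ satisfies $x_1e\in\F_qe$ for at least $Nq^{-r}/2$ points $x\in S$. This condition defines a subgroup of index $q^{n-1}\ge4q^r$. Therefore
\[
N^{2/3}\ge\Lambda\ge\tfrac14Nq^{-r}\ge\tfrac14N(4N)^{-1/7}.
\]
This gives $N\le4^6$, contrary to \eqref{large}. So $n\le6d$, and the bound for $q$ follows from $q^{12d^2}\ge N/L$.
\end{proof}

\begin{proposition}\label{simple}
If $R=\Mat_n(\F_q)$ with $n\ge3$ and \eqref{large} holds, then $N\le(5L)^{12d^2}$.
\end{proposition}

\begin{proof}
Project each matrix onto its diagonal blocks of sizes $1$ and $n-1$. The image of $R^d$ has $m=q^{d(1+(n-1)^2)}$ elements. Since
\[
1+(n-1)^2-(2n-1)=(n-1)(n-3)\ge0,
\]
inequality \eqref{column} gives $m\ge N/L$. So $\sum w^2\le2LN$ by \eqref{variance}.

At most $N/16+\Lambda\le N/2$ points of $S$ are block diagonal. Each of the others has $q-1$ distinct conjugates under the matrices $\operatorname{diag}(\lambda,1,\dots,1)$, and these all have the same projection. Thus $(q-1)N/2\le2LN$, so $q\le5L$. Now apply \eqref{column} and $n\le6d$.
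\end{proof}

\subsection{Products and algebras over a field}

\begin{proposition}\label{split}
If $R$ is a direct product of two rings, then $N\le L^2$. If $R$ is not simple and $Z(R)$ is a field, then $N\le4L^3$.
\end{proposition}

\begin{proof}
If $R=R_1\times R_2$, then $N=|V(R_1)||V(R_2)|\ge(N/L)^2$ by Lemma \ref{collision}.

If $Z(R)$ is a field, write $R=B\oplus J$ with $B$ a semisimple $Z(R)$-subalgebra. Then $B$ is both a subring and a quotient of $R$. Hence
\[
N_0:=|S\cap B^d|=|V(B)|\ge N/L.
\]
If $B$ is a direct product, then $N\ge N_0\ge(N/L)^2$ as before. Otherwise $B=\Mat_n(\F_q)$ and $J\ne0$. Using the matrix units of $B$ we get $|J|=|e_{11}Je_{11}|^{n^2}\ge|B|$. So $B^d$ has index at least $N_0$, and \eqref{variance} gives
\[
N/L\le N_0\le\Lambda+N/N_0\le\sqrt{LN}+L.
\]
This fails if $N>4L^3$.
\end{proof}

\subsection{Rings with central nilpotents}

\begin{proposition}\label{tangent}
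Suppose that $Z(R)$ is local and is not a field. Then $R$ has a non-zero quotient $A$, whose center $K$ is a field, such that
\[
N\le8D^{d\dim_KA}L^2.
\]
\end{proposition}

\begin{proof}
Choose a non-zero central nilpotent $z$ with $|zR|$ minimal. Since $z^2R\ne zR$, we have $z^2=0$. Put $A=R/\Ann(z)$. If $y\in R$ has non-zero central image in $A$, then $zy$ is a non-zero central nilpotent. By minimality $zyR=zR$, so the image of $y$ is a unit. Thus the center $K$ of $A$ is a field.

Identify $A^d$ with $K^m$, where $m=d\dim_KA$. The system becomes a set of ordinary polynomials of degree at most $D$ over $K$, with zero set $X\subset\overline K^m$. Let $x\in S$ have image $\bar x$, and let $T_{\bar x}\subset K^m$ be the kernel of the Jacobian matrix at $\bar x$. For $f\in V$ we have
\[
f(x+zh)=f(x)+z\,df_x(h).
\]
So the vectors $h\in T_{\bar x}$ give distinct points $x+zh$ of $S$ above $\bar x$, and $w(\bar x)\ge|T_{\bar x}|$. If $0<w(\bar x)\le2L$, it follows that $\bar x$ lies on a component $Y$ of $X$ with $|K|^{\dim Y}\le2L$.

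We use the B\'ezout inequality \cite[Proposition 2.3]{HS}: for affine varieties,
\[
\deg(X_1\cap\dots\cap X_s)\le\deg X_1\cdot\big(\max_{i\ge2}\deg X_i\big)^{\dim X_1},
\]
where $\deg$ is the sum of the degrees of all irreducible components. It gives $\deg X\le D^m$. Applied to $Y$ and the hypersurfaces $t_i^{|K|}=t_i$, it gives $|Y\cap K^m|\le|K|^{\dim Y}\deg Y$. Hence at most $2LD^m$ points satisfy $0<w\le2L$. By Lemma \ref{collision}, $N/2\le(2L)^2D^m$.
\end{proof}

If $R$ is commutative, then $A=K$. Propositions \ref{split} and \ref{tangent} therefore give
\begin{equation}\label{commutative}
N\le8D^dL^2\qquad\text{for commutative $R$ other than fields.}
\end{equation}

\subsection{Bound on the size of the quotient}

In general $\dim_KA$ is unbounded. We control it by showing that a large $A$ would produce large conjugacy classes.

\begin{proposition}\label{size}
Assume \eqref{large}, and let $A$ be a non-simple quotient of $R$ whose center $K$ is a field. Then $|A|\le(2L)^{\gamma d^6}$ for an absolute constant $\gamma$.
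\end{proposition}

\begin{proof}
Write $A=B\oplus J$ with $B=\prod_i\Mat_{n_i}(K_i)$. Here $J\neq0$, because $A$ is not simple and its center is a field. By Proposition \ref{quotient},
\begin{equation}\label{factors}
n_i\le6d,\qquad|K_i|\ge\max\{2^{12},(2L)^{1/(6d^2)}\}.
\end{equation}
Let $T=\prod K_i$ be the center of $B$. Since $T\otimes_KT$ is a product of fields, $A$ splits as a $T$-bimodule into $A^0\oplus W$. Here $A^0$ is the centralizer of $T$, and $W\subset J$ is the sum of the isotypic components on which the left and right actions of $T$ differ. Multiplication by $A^0$ on either side preserves $W$.

\emph{Step 1: $W$ is small.} Take a composition series of the $A$-bimodule $J$. Each factor $U$ is a simple module over some $\Mat_{n_in_j}(K_i\otimes_KK_j)$. So $T\otimes_KT$ acts on it through a field $F_U$, and $|U|=|F_U|^{n_in_j}$. The left and right actions are given by homomorphisms $\alpha,\beta:T\to F_U$, which factor through $K_i$ and $K_j$. Call $U$ \emph{twisted} if $\alpha\ne\beta$. Then $|W|$ is the product of the sizes of the twisted factors.

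For twisted $U$, the image of $\alpha-\beta$ has at least $|F_U|^{1/2}$ elements. Indeed, if $i\ne j$ it contains both $\alpha(K_i)$ and $\beta(K_j)$. If $i=j$, then $|F_U|=|K_i|$, and the kernel of $\alpha-\beta$ on $K_i$ is a proper subfield. Consequently, for $0\ne u\in U$, the condition $x_1u=ux_1$ defines a subgroup of $R^d$ of index at least $|F_U|^{1/2}$.

Let $r_U(x)$ be the size of the image of the map $u\mapsto x_1u-ux_1$ on $U$. Then $1/r_U(x)$ is the proportion of $u\in U$ with $x_1u=ux_1$. Treating $u=0$ separately and applying \eqref{variance} for each $u\ne0$, we obtain
\begin{equation}\label{commute}
\E_{x\in S}\,\frac1{r_U(x)}\le2|F_U|^{-1/2}+\frac\Lambda N\le2|F_U|^{-1/2}+\frac1{8L}.
\end{equation}

Let $S'$ be the union of the fibers of $S\to(A/J)^d$ of size at most $2L$, so that $|S'|\ge N/2$. Conjugation by lifts of elements of $1+J$ preserves these fibers. The orbit of the image of $x_1$ in $A$ has $|[x_1,J]|\ge\prod_Ur_U(x)$ elements. Hence
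\begin{equation}\label{product}
\prod_Ur_U(x)\le2L\qquad(x\in S').
\end{equation}
In particular, for twisted $U$ the mean $\mu=\E_{x\in S'}1/r_U(x)$ is at least $1/(2L)$. By \eqref{commute},
\[
\mu\le4|F_U|^{-1/2}+\frac1{4L}\le4|F_U|^{-1/2}+\frac\mu2 .
\]
Since $|F_U|\ge2^{12}$, this gives $\mu\le|F_U|^{-1/4}$. By Jensen's inequality, $\E_{x\in S'}\log r_U(x)\ge\frac14\log|F_U|$. Sum over the twisted factors and use \eqref{product}. The product of the corresponding $|F_U|$ is at most $(2L)^4$, and so
\[
|W|\le(2L)^{144d^2}.
\]

\emph{Step 2: $W$ controls $A$.} The set $P=\{a\in A^0\cap J:aW=Wa=0\}$ is an ideal of $A$. If it is non-zero, it contains a minimal ideal. That ideal is killed by $J$ on both sides and centralized by $T$, so as a $B$-bimodule it is isomorphic to one of the factors $\Mat_{n_i}(K_i)$. The element corresponding to the identity matrix commutes with $B$ and with $J$. It is a non-zero central nilpotent of $A$, which is impossible. Hence $P=0$. In particular $W\ne0$, since otherwise $P=J$.

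By \eqref{factors} and Step 1, $W$ has length at most $\ell=864d^4$ as a left or right $T$-module. An element of $A^0\cap J$ is determined by its left and right multiplications on $W$, which are respectively right and left $T$-linear. So $|A^0\cap J|\le|W|^{2\ell}$.

A non-zero idempotent of $T$ that killed $W$ on both sides would be central in $A$. It would then equal $1$, contrary to $W\ne0$. Hence each $K_i$ acts non-trivially on $W$ on at least one side, and $|T|\le|W|^2$. Thus $|B|\le|W|^{72d^2}$, and
\[
|A|=|B|\,|A^0\cap J|\,|W|\le|W|^{72d^2+2\ell+1}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

The third item of Theorem \ref{quant} is \eqref{commutative}. For the first two we may assume \eqref{large}. Propositions \ref{simple} and \ref{split} leave only the rings of Proposition \ref{tangent}. Their order is a power of a prime $p$.

If the quotient $A$ is simple, then $\dim_KA\le36d^2$ and $N\le8D^{36d^3}L^2$. Otherwise we combine $D^{d\dim_KA}\le|A|^{d\log D/\log p}$ with Proposition \ref{size} to get
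\[
N\le2(2L)^{2+\gamma d^7\log D/\log p}.
\]
The exponent is always bounded in terms of $d$ and $D$. It is at most $3$ when $p\ge p_0=D^{\gamma d^7}$. This proves the three estimates, and with them Theorem \ref{main}. \qed

\section{Quantitative results and examples}

The first two examples prove the optimality asserted in Theorem \ref{quant}.

\begin{example}
For odd $q$, the parabola $x_2=x_1^2$ over $\F_q\times\F_q$ has $N=q^2$. By the evaluation of Gauss sums, $\Lambda=q^{3/2}=N^{3/4}$.
\end{example}

\begin{example}
Fix any prime $p$, and let $q$ run through its powers. Let $R=\F_q\oplus\F_qt$, where $t^2=0$ and $ta=a^pt$. Take the system $x_3=x_1x_2=x_2x_1$, and write $x_i=a_i+b_it$. The commutation relation reads
\[
b_1(a_2^p-a_2)=b_2(a_1^p-a_1).
\]
Apart from the $p^2q^2$ solutions with $a_1,a_2\in\F_p$, the solutions are given by $a_3=a_1a_2$ and $b_i=u(a_i^p-a_i)$ for $i=1,2,3$, with a unique $u\in\F_q$. So $N\ge q^3$. Up to an error $2p^2q^2$, each character sum has the form
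\[
\sum_{a_1,a_2,u}\psi\Big(\sum_{i=1}^3\xi_ia_i+u\sum_{i=1}^3\eta_i(a_i^p-a_i)\Big).
\]
If $\eta=0$ and $\xi\ne0$, its modulus is at most $q^2$. If $\eta\ne0$, the coefficient of $u$ is a non-zero polynomial of degree at most $2p$ in $a_1,a_2$, so the modulus is at most $2pq^2$. Thus $\Lambda\le3p^2N^{2/3}$.
\end{example}

\begin{example}\label{improper}
Fix an odd prime $p$, and let $(E,\omega)$ be a symplectic $\F_p$-space of growing dimension. Let $R=\F_p\oplus E\oplus\F_pz$, where $vv'=\omega(v,v')z$ and $zE=Ez=z^2=0$. The improper equation $xy=yx$ says that $\omega$ vanishes on the $E$-components of $x$ and $y$. Expanding this condition in characters gives $N\ge|R|^2/p$ and $\Lambda\le p^4|E|=p^2|R|$. So these proper subsets of $R^2$ are purely Salem, over local rings that are not fields.
\end{example}

\begin{proof}[Proof of Corollary \ref{fields}]
Let $R=\Mat_2(\F_q)$, let $V$ consist of $s$ equations, and put $X=V(\F_q)$. We claim that
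\begin{equation}\label{two}
|X|^3q^{2(d-s)}\le4LN.
\end{equation}
For $a,e\in X$, the matrices $\left(\begin{smallmatrix}a_i&b_i\\0&e_i\end{smallmatrix}\right)$ solve the system when $b$ satisfies $s$ homogeneous linear equations. So the projection to first columns has $w(a,0)\ge|X|q^{d-s}$. On the other hand, \eqref{variance} and \eqref{column} give
\[
\sum_{a\in X}w(a,0)^2\le2\Lambda^2+2q^d(N/q^{2d})^2\le4LN,
\]
which proves the claim.

For a graph, $|X|=q^k$, $d-s=k$ and $N=q^{4k}$, so $L\gg q^k$. For the hyperbola, $|X|=q-1$ and $N\le q^4$, so $L\gg q$. In the third case, \eqref{two} and \eqref{column} give $L^2\gg q^{2d-5}$. Since $N\le q^{4d}$, each of these bounds contradicts the Salem property.
\end{proof}

\section{The exceptional rings}

We now prove Theorem \ref{exception}. Most of the set will be a union of affine subspaces, with each character constant on only a few of them. This is the mechanism behind the Maiorana--McFarland and partial spread constructions of bent functions. We choose the subspaces by the random algebraic method of Bukh and Conlon \cite{Bukh,BC}, in a way that commutes with conjugation.

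Let $p\equiv3\pmod{124}$ be a large prime. Then $-1$ is not a square in $\F_p$. By iterating $(g,g')\mapsto g^2+g'^2$, we can therefore \emph{merge} any finite list of $\F_p$-valued polynomials into one with the same common zeros. Also, $p$ is a primitive root modulo $31$, so a primitive $31$st root of unity $\zeta$ generates a field of order $Q=p^{30}$.

Write $M=\Mat_2(\F_p)$, let $\g$ be the space of traceless matrices, and let $G=PGL_2(\F_p)$ act by conjugation. We shall construct $S\subset M^{60}$ with
\begin{equation}\label{goal}
\sum_{x\in M^{60}}\big(1_S(x)-p^{-90}\big)\chi(x)=O(p^{75})
\end{equation}
for every $\chi$, including the trivial character. A tuple is \emph{irreducible} if it generates the algebra $M$. We treat the reducible and irreducible parts of this sum separately. Implied constants are absolute.

\subsection{Writing traces as polynomials}

By an \emph{invariant} we mean an integer polynomial in the traces of words in the variables. Its coefficients may depend polynomially on further parameters.

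\begin{lemma}\label{trace}
For each set $I$ of indices there is an integer polynomial $P_I$ in the variables $x_i$, $i\in I$, with the following properties. It vanishes when the variables commute. On $M$ it takes scalar values, and it is non-zero exactly when $(x_i)_{i\in I}$ is irreducible. For every invariant $g$ and all large $k$, the function $P_I^kg$ on $M^{60}$ is given by a noncommutative integer polynomial, independent of $p$.
\end{lemma}

\begin{proof}
The matrix $[y,z]^2$ is scalar. Up to sign, it is the Gram determinant of the traceless parts of $y$ and $z$ for the trace form. Let $y,z$ run over the sums $x_i+x_j$ with $i,j\in I$, and merge the resulting polynomials $[y,z]^2$ into $P_I$.

They all vanish on a reducible tuple, whose commutators are nilpotent. Conversely, suppose they all vanish. As $[y,z]^2$ is quadratic in each argument, the trace form has rank at most one on the span of the traceless parts. That span then has dimension at most one, or is the plane orthogonal to a nilpotent matrix. In both cases the tuple is reducible.

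By the polarized Cayley--Hamilton identity, $wy+yw-\Tr(w)y-\Tr(y)w$ is scalar. Taking the commutator with $z$ and multiplying by $[y,z]$ gives
\[
\Tr(w)[y,z]^2=[wy+yw,z][y,z]-[w,z][y^2,z].
\]
Each term of $P_I^k$ has at least $k$ factors of the form $[y,z]^2$, and each such factor absorbs one trace.
\end{proof}

\subsection{Reducible tuples}

Identify $x\in M^{60}$ with the pair
\[
X=\sum_{i=1}^{30}x_i\zeta^{i-1},\qquad X'=\sum_{i=1}^{30}x_{30+i}\zeta^{i-1}
\]
in $\Mat_2(\F_Q)$. Let $S_{\rm red}$ be the set of reducible tuples with $X'=X^2$. It is defined by $P_{\{1,\dots,60\}}=0$ and thirty further integer equations.

\begin{lemma}\label{reducible}
If the reducible part of $S$ is $S_{\rm red}$, then reducible tuples contribute $O(p^{75})$ to \eqref{goal}.
\end{lemma}

\begin{proof}
The algebra $M$ has $p+1$ subalgebras of dimension three, the stabilizers of lines, and $p^2+p+1$ subalgebras of dimension two. Replace the sum over reducible tuples by the total of the sums over $\mathfrak b^{60}$, where $\mathfrak b$ runs over the former. The multiplicity of a tuple changes by at most the number of two-dimensional subalgebras containing it. For each such subalgebra $\mathfrak c$, the set $\mathfrak c^{60}$ has $p^{120}$ points, of which $p^{60}$ lie in $S$. The error is therefore $O(p^{62})$.

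Fix $\mathfrak b$ and write $X=\left(\begin{smallmatrix}a&b\\0&e\end{smallmatrix}\right)$ in a suitable basis. We have $|S\cap\mathfrak b^{60}|=Q^3=p^{-90}|\mathfrak b^{60}|$. So the sum over $\mathfrak b^{60}$ vanishes if $\chi$ is trivial there. Otherwise it equals
\[
\sum_{a,b,e\in\F_Q}\psi\big(\alpha_1a+\alpha_2a^2+\beta_1b+\beta_2b(a+e)+\gamma_1e+\gamma_2e^2\big)
\]
with coefficients not all zero. Its modulus is at most $Q^2$ if $\beta\neq0$, or if $\alpha$ and $\gamma$ are both non-zero. It is at most $Q^{5/2}$ in all cases.

If $\beta=0$ for three choices of $\mathfrak b$, then $\chi$ is trivial on $\g^{60}$, because three distinct nilpotent lines span $\g$. In that case $\alpha=\gamma$ for every $\mathfrak b$. Hence at most two of the sums exceed $Q^2$, and the total is at most $2Q^{5/2}+(p+1)Q^2=O(p^{75})$.
\end{proof}

\subsection{Irreducible tuples}

Given $I\subset\{1,\dots,60\}$, write a tuple as $x=(u,v)$. The \emph{$I$-base} $u$ consists of the matrices $x_i$ for $i\in I$ and the traces of the others. The vector $v$ consists of the matrices $v_i=2x_i-\Tr x_i\in\g$ for $i\notin I$.

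Call $u$ \emph{regular} if $P_I(u)\ne0$. The words of length at most two in its matrices then span $M$. The traces of words of length at most six in these matrices, together with the other traces in $u$, separate the $G$-orbits of regular bases. Indeed, if they agree for two bases, then matching up the words defines an automorphism of $M$, and every automorphism is inner.

Define a random linear form in $v$ by
\[
\ell_u(v)=\sum_{i\notin I}\sum_wh_{i,w}(u)\Tr(wv_i).
\]
Here $w$ runs over the words of length at most two in the matrices of $u$. The $h_{i,w}$ are independent, uniformly random polynomials over $\F_p$ of degree at most $500$ in the separating traces. We have $\ell_{gu}(gv)=\ell_u(v)$ for $g\in G$. By interpolation, the forms attached to any $500$ regular bases in distinct orbits are independent and uniform. For each $I$ take $90$ such forms $\ell^1,\dots,\ell^{90}$, with all choices independent. We use them to partition the irreducible tuples into affine subspaces $\{u\}\times\Delta_u$, called \emph{cells}.

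\emph{Cells of the first kind.} Let $I_0=\{1,\dots,5\}$. The trace form identifies a linear form on $\g^{55}$ with a tuple in $\g^{55}$. Its \emph{rank} is the dimension of the span of the entries. A regular $I_0$-base $u$ is \emph{bad} if some non-trivial $\overline{\F}_p$-linear combination of the $\ell_u^j$ has rank at most one, and \emph{good} otherwise. For good $u$ we take the cell $\{u\}\times\g^{55}$. There are at most $p^{75}$ of these, each of dimension $165$.

Forms of rank at most one make up a cone of dimension $57$. So badness is a closed condition on the $90$ forms, of bounded degree and of codimension at least $165-57-89=19$. The expected number of bad bases is thus $O(p^{56})$. With probability $1-o(1)$ there are at most $p^{72}$ of them.

\emph{Cells of the second kind.} Let $x$ be any remaining irreducible tuple. Let $A_i$ be the unital algebra generated by $x_1,\dots,x_i$, and call $i$ a \emph{jump} if $A_i\ne A_{i-1}$. If $A_5=M$, put $I=I_0\cup\{6\}$. Otherwise let $I$ consist of $I_0$ and the jumps. The $I$-base $u$ of $x$ is regular and determines all the $A_i$. The cell of $x$ is $\{u\}\times\Delta_u$, where
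\[
\Delta_u=\prod_{i\notin I}(A_i\cap\g).
\]
All its points have the same algebras $A_i$ and the same $I_0$-base, so we obtain a partition. These cells have dimension at most $162$.

With probability $1-o(1)$ there are $O(p^{75})$ of them. For $A_5=M$ this follows from the count of bad bases. For $\dim A_5=3,2,1$ there are respectively $O(p^{16})$, $O(p^{12})$, $p^5$ choices of the first five matrices, and at most $1,2,3$ later jumps. Each later jump contributes a factor $O(p^3)$, and the traces contribute $p^{55}$.

\emph{The choice of points.} A cell is \emph{used} if the $90$ forms are linearly independent on $\Delta_u$. From each used cell we put into $S$ the affine subspace
\begin{equation}\label{subspace}
\ell^1_u(v)=c(u),\qquad\ell_u^2(v)=\dots=\ell_u^{90}(v)=0,
\end{equation}
where $c(u)$ will be chosen later. From unused cells we take nothing.

A used cell \emph{resonates} with $\chi$ if $\chi$ is non-constant on the cell but constant on \eqref{subspace}. Equivalently, the linear form defining $\chi$ restricts on $\Delta_u$ to a non-zero element of the span of the $\ell_u^j$. A used cell that does not resonate contributes exactly zero to \eqref{goal}. Hence the irreducible tuples contribute at most
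\begin{equation}\label{error}
p^{-90}\big(|\mathcal R(\chi)|+|\mathcal U|\big),
\end{equation}
where $\mathcal R(\chi)$ is the union of the resonant cells and $\mathcal U$ is the union of the unused cells.

\begin{lemma}\label{random}
With probability $1-o(1)$, the set $\mathcal U$ and all the sets $\mathcal R(\chi)$ have at most $p^{165+1/2}$ elements.
\end{lemma}

\begin{proof}
When dealing with cells of the second kind, we first fix the forms attached to $I_0$, and assume that there are $O(p^{75})$ cells. Only these cells can be unused. One of dimension $r$ is unused with probability $O(p^{89-r})$, so $\E|\mathcal U|=O(p^{164})$.

Fix $\chi$. A given base yields a resonant cell of dimension $r$ with probability at most $p^{90-r}$. So $\E|\mathcal R(\chi)|=O(p^{165})$. We claim that each $G$-orbit of cells contributes $O(p^{165})$ points to $\mathcal R(\chi)$. For the second kind this follows from $|G|\le p^3$.

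For the first kind, let $u$ be good, let $E$ be the $\overline{\F}_p$-span of the $\ell_u^j$, and let $\xi\in\g^{55}$ represent the restriction of $\chi$. We must bound the number of $g\in G$ with $0\ne g\xi\in E$. If there is one, then goodness shows that the entries of $\xi$ span a space $H$ of dimension two or three. Over $\overline{\F}_p$, consider the projective variety of pairs $(\Phi:\lambda)$, with $\Phi:H\to\g$ linear, defined by
\[
\Phi\xi\in E,\qquad\det\Phi(y)=\lambda^2\det y\quad(y\in H).
\]
At a point with $\lambda=0$, the image of $\Phi$ would consist of nilpotent matrices, and so would be a line. Then $\Phi\xi\in E$ would have rank one, contrary to goodness. The variety thus misses a hyperplane and is finite. By B\'ezout's inequality it has at most $2^9$ points. Each $g$ as above gives the point $(g|_H:1)$. This point determines $g$, since only scalars centralize $H$. The claim follows.

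For each $I$, the contribution to $|\mathcal R(\chi)|$ is now a sum, over orbits, of $500$-wise independent non-negative variables. Each variable is $O(p^{165})$, and so is the sum of their means. Expanding the $500$th power shows that the $500$th moment is $O(p^{165\cdot500})$. Hence $|\mathcal R(\chi)|>p^{165+1/2}$ with probability $O(p^{-250})$. There are only $p^{240}$ characters.
\end{proof}

\subsection{The equations}

The \emph{type} of a cell consists of its set $I$ and the numbers $a_i=\dim A_i$. There are boundedly many types. We claim that the union of the used cells of a given type has the form
\[
\{x=(u,v):\ P_I(u)\ne0,\ g(u)\ne0,\ g'(x)=0\},
\]
where $g$ and $g'$ are invariants and $g$ depends only on $u$.

For regular $u$, linear relations among matrices can be read from their traces against the words of length at most two in $u$. So dimensions of algebras, and ranks of forms, are ranks of matrices with invariant entries. By projective elimination over $\Z$, badness is also expressed by the vanishing of finitely many invariants. After merging and multiplying, we may therefore let $g(u)\ne0$ express the following open conditions:
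\begin{itemize}
\item for each $i$, the $x_j$ with $j\in I$, $j\le i$ generate an algebra of dimension at least $a_i$;
\item the forms are independent on the space $\Delta_u$ built from these algebras;
\item $u$ is good, if $I=I_0$.
\end{itemize}
We let $g'(x)=0$ express the closed conditions. These are that $\dim A_i\le a_i$ for all $i$ and, if $I\ne I_0$ and $a_5=4$, that the $I_0$-base is bad. This proves the claim.

Take $k$ large and put $c(u)=(P_I^kg)(u)^{-1}$. The part of $S$ of the given type is then the solution set of
\begin{equation}\label{equations}
P_I^kg\,\ell^1-1=0,\qquad P_I^k\ell^j=0\quad(2\le j\le90),\qquad P_I^kg'=0.
\end{equation}
By Lemma \ref{trace}, the left sides are noncommutative polynomials with scalar values. Their coefficients are fixed integer polynomials in the vector $h\in\F_p^n$ of all the random coefficients, where $n$ is an absolute constant.

Let $V_h$ consist of all products of one polynomial \eqref{equations} for each type and one polynomial defining $S_{\rm red}$. All factors but the last are scalar, so $V_h(M)$ is the union $S$ of the pieces. In commuting variables the left sides of \eqref{equations} become $-1$ or $0$, and $V_h$ reduces to the thirty equations $X'=X^2$. So for $h\in\Z^n$, the system $V_h$ is a proper integer system.

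It remains to choose $h$ independently of $p$. We use the theorem of Chatzidakis, van den Dries and Macintyre \cite{CDM}. For a fixed formula in the language of rings, the non-empty sets it defines over $\F_p$ have size $\mu p^e+O(p^{e-1/2})$. Here $e$ is an integer, $\mu>0$, and the pair $(e,\mu)$ takes finitely many values. The set of parameters giving each pair is defined by a formula independent of $p$. In an infinite ultraproduct of finite fields, $e$ is the dimension of the Zariski closure of the set.

The sets $\mathcal U$ and $\mathcal R(\chi)$ are defined by fixed formulas, whose parameters are $h$ and the linear form giving $\chi$. Call $h$ \emph{admissible} if each of them is empty or has $e\le165$. This is a definable condition, and by Lemma \ref{random} it fails for only $o(p^n)$ vectors $h$. Form a non-principal ultraproduct of the fields $\F_p$ with $p\equiv3\pmod{124}$. The inadmissible vectors there have $e<n$, so they are not Zariski dense. But $\Z^n$ is Zariski dense, as the ultraproduct has characteristic zero. Hence some $h\in\Z^n$ is admissible modulo infinitely many of these primes.

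For those primes \eqref{error} is $O(p^{75})$. Together with Lemma \ref{reducible}, this proves \eqref{goal} and Theorem \ref{exception}. \qed

\section{Graphs over commutative rings}

\begin{proof}[Proof of Theorem \ref{graphs}]
Let $S_x$ be the out-neighborhood of $x$, let $\mathcal Af(x)=\sum_{y\in S_x}f(y)$, and let $\lambda$ be the norm of $\mathcal A$ on functions of mean zero. For an ideal $I$, let $\sigma_x(I)$ be the left side of \eqref{variance} for the set $S_x$ and the subgroup $I^d$, of index $m$. Summing over the cosets $t$, we have
\[
\sum_x\sigma_x(I)=\sum_t\big\|\mathcal A(1_t-1/m)\big\|_2^2\le\lambda^2|R|^d.
\]
The proof of \eqref{commutative} uses \eqref{variance} only for two ideals $I_1,I_2$ that depend on $R$ alone. These are the two factors if $R$ is a product, and both equal the maximal ideal if $R$ is local. That proof therefore applies to $S_x$ with $\Lambda^2$ replaced by $\sigma_x(I_1)+\sigma_x(I_2)$, and it gives
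\[
|S_x|^{3/2}\le2^D(8D^d)^{1/2}\big(\sigma_x(I_1)+\sigma_x(I_2)\big).
\]
Averaging over $x$ and using convexity, we obtain $N^{3/2}\le2^{D+1}(8D^d)^{1/2}\lambda^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bukh} B. Bukh, Random algebraic construction of extremal graphs, \emph{Bull. Lond. Math. Soc.} 47 (2015), 939--945.

\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} 20 (2018), 1747--1757.

\bibitem{CDM} Z. Chatzidakis, L. van den Dries and A. Macintyre, Definable sets over finite fields, \emph{J. Reine Angew. Math.} 427 (1992), 107--135.

\bibitem{HS} J. Heintz and C.-P. Schnorr, Testing polynomials which are easy to compute, in \emph{Logic and Algorithmic}, Monogr. Enseign. Math. 30 (1982), 237--254.

\bibitem{IMP} A. Iosevich, B. Murphy and J. Pakianathan, The square root law and structure of finite rings, arXiv:1405.7657.

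\bibitem{IR} A. Iosevich and M. Rudnev, Erd\H os distance problem in vector spaces over finite fields, \emph{Trans. Amer. Math. Soc.} 359 (2007), 6127--6142.

\bibitem{KN1} N. Kingsbury-Neuschotz, The square-root law does not hold in the presence of zero divisors, arXiv:2405.13248.

\bibitem{KN2} N. Kingsbury-Neuschotz, Square-root cancellation, averages over hyperplanes, and the structure of finite rings, arXiv:2504.00363.

\bibitem{MMST} A. Medrano, P. Myers, H. M. Stark and A. Terras, Finite Euclidean graphs over rings, \emph{Proc. Amer. Math. Soc.} 126 (1998), 701--710.

\bibitem{Weil} A. Weil, On some exponential sums, \emph{Proc. Nat. Acad. Sci. U.S.A.} 34 (1948), 204--207.

\end{thebibliography}

\end{document}
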